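\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Cint}{\operatorname{int}C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rsec}{\rho^{\Delta}}

\begin{document}
\title[A non-linear Ostrowski-Elsner theorem]{Continuity of the spectral radius of order-preserving homogeneous maps on cones: a non-linear Ostrowski-Elsner theorem}
\author{Claude}
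\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every closed, convex and pointed cone of finite dimension, the spectral radius of a continuous order-preserving positively homogeneous map depends continuously on the map. This solves a problem of Lemmens and Nussbaum, who had settled the polyhedral case. For Lipschitz maps in dimension $n$, the dependence is H\"older with the optimal exponent $1/n$, and the constant does not depend on the cone. In Banach spaces, compactness of the map does not imply continuity, but we obtain H\"older continuity under a quasi-compactness condition on the increments of the map. The proofs rest on the construction of well conditioned invariant convex sets. We finally apply this construction to show that the joint spectral radius of $n\times n$ matrices is locally H\"older continuous, as conjectured by Epperlein and Wirth, again with exponent $1/n$.
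\end{abstract}
\maketitle

\section{Introduction}
Order-preserving positively homogeneous self-maps of cones appear as dynamic programming operators of zero-sum games~\cite{RS}, as growth models in economics~\cite{Mor}, as renormalization maps for energies on fractals~\cite{Sab}, and as evolution operators of structured populations~\cite{Thi,ZZ}. Starting with Krein and Rutman~\cite{KR} and Birkhoff~\cite{Bir}, much of the theory of nonnegative matrices has been carried over to these maps. The monograph~\cite{LN12} gives an account of this development.

The iterates of such a map $f:C\to C$ are governed by its \emph{cone spectral radius},
\[
r(f):=\sup_{x\in C}\limsup_{k\to\infty}\|f^k(x)\|^{1/k}\enspace .
\]
Akian, Gaubert and Nussbaum~\cite{AGN}, extending~\cite{Nus86}, established the Collatz-Wielandt formulas
\begin{align}
r(f)&=\inf\set{\lambda>0}{\exists x\in\Cint,\; f(x)\leq\lambda x}\label{e-cw}\\
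&=\max\set{\mu\geq0}{\exists v\in C\setminus\{0\},\; f(v)=\mu v}\label{e-eig}
\end{align}
for normal cones with non-empty interior. In finite dimension, they hold for all continuous $f$. In general, uniform continuity is assumed in~\eqref{e-cw}, and quasi-compactness is assumed in addition in~\eqref{e-eig}.

One would like this number to be stable, since $f$ is usually known or computed only approximately. The two formulas behave differently in this respect. A super-eigenvector in the interior of $C$ survives a small perturbation of $f$, at the price of a small increase of $\lambda$, and so $r$ is upper semicontinuous. The eigenvector $v$, on the other hand, may lie on the boundary of $C$, and the perturbation may move it off its face. It then provides no lower bound at all for the perturbed map. Our main result shows that, in finite dimension, the spectral radius nevertheless cannot drop.

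\begin{theorem}[Continuity Theorem]\label{th-main}
Let $C$ be a closed, convex and pointed cone in a normed space $X$ of finite dimension $n$. Let $f,f_1,f_2,\dots$ be continuous, order-preserving and positively homogeneous self-maps of $C$. If $f_k\to f$ uniformly on bounded sets, then
\[
\lim_{k\to\infty}r(f_k)=r(f)\enspace .
\]
Suppose, in addition, that the norm is the order unit norm of a vector $u\in\Cint$. Then any two order-preserving positively homogeneous self-maps $f,g$ of $C$ with Lipschitz constant $L$ satisfy
\begin{equation}\label{e-elsner}
|r(f)-r(g)|\leq 72\,n\,L^{1-1/n}\,\|f-g\|_C^{1/n}\enspace ,
\end{equation}
where $\|f-g\|_C$ is the supremum of $\|f(x)-g(x)\|$ over the unit vectors of $C$.
\end{theorem}

Theorem~\ref{th-main} is a consequence of Theorem~\ref{th-finite} below, which also gives the optimal exponent for H\"older continuous maps.

The continuity problem was studied by Lemmens and Nussbaum~\cite{LN13}; see also~\cite[Chapter~5]{LN12}. Using the fixed point index, they proved that $r$ is continuous at a compact map $f$ if there are numbers arbitrarily close to $r(f)$, and smaller than it, which are not eigenvalues of $f$. This settles the case of polyhedral cones, on which there are only finitely many eigenvalues. They also gave a finite dimensional example in which the eigenvalues fill the interval $[0,1]$, so that their criterion does not apply, and an infinite dimensional example in which continuity fails. The case of general finite dimensional cones, which includes the cone of positive semidefinite matrices, was left open.

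Inequality~\eqref{e-elsner} has the form of the classical bounds of Ostrowski~\cite{Ost} and Elsner~\cite{Els} for the eigenvalues of matrices. These are proved with determinants, which have no counterpart here. The exponent $1/n$ cannot be improved, even for nonnegative matrices. We derive from the same estimates a robust version of the Collatz-Wielandt formulas, in which a single well conditioned interior vector bounds $r(f)$ from both sides (Corollary~\ref{cor-cw}). We also obtain a non-linear analogue of the bound given by the Jordan form: for a Lipschitz map, $\|f^k\|_C$ is at most of order $k^{n-1}r(f)^k$, and $f^n=0$ if $r(f)=0$ (Corollary~\ref{cor-growth}).

In Section~\ref{sec-banach}, we return to the Banach space setting of~\cite{AGN}. The quasi-compactness condition used there does not imply continuity, even for Lipschitz maps. We replace it by a condition on the increments $f(x)-f(y)$, which for a linear map says that the essential spectral radius is smaller than the spectral radius. Under this condition, $r$ is H\"older continuous at $f$ (Theorem~\ref{th-banach}). An example shows that the condition cannot be relaxed by any constant factor.

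The method applies as well to the joint spectral radius of a compact set of matrices. This quantity is known to be continuous~\cite{HS}, and locally Lipschitz at irreducible sets~\cite{Wir}. Epperlein and Wirth~\cite{EW} proved that it is pointwise H\"older continuous, and conjectured local H\"older continuity. Theorem~\ref{th-jsr} proves this with the optimal exponent.

All the proofs start from~\eqref{e-cw}, which provides a convex set $D=[0,x]$ such that $f(D)\subset\lambda D$. This set may be arbitrarily thin, and is then of no use for perturbations. We thicken it one direction at a time, paying a small increase of $\lambda$ for each direction. The use of invariant convex bodies goes back to Rota and Strang~\cite{RotaStrang}. The thickening plays the role of the diagonal rescaling of a triangular form, familiar from matrix perturbation theory, but it requires no knowledge of the faces of $C$ or of the eigenvectors of $f$.

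Sections~\ref{sec-prelim} and~\ref{sec-spec} collect the notions that we need about cones, spectral radii and increments. The invariant sets are constructed in Section~\ref{sec-sets}. The main results are proved in Sections~\ref{sec-finite} and~\ref{sec-banach}, and the application to families of matrices is given in Section~\ref{sec-jsr}.

\section{Preliminary results about cones and order unit norms}\label{sec-prelim}
Let $(X,\|\cdot\|)$ be a real Banach space with closed unit ball $B$. A \emph{proper cone} is a closed convex set $C\subset X$ such that $tC\subset C$ for $t\geq0$ and $C\cap(-C)=\{0\}$. We write $x\leq y$ if $y-x\in C$, and $[x,y]:=\set{z}{x\leq z\leq y}$. A proper cone is \emph{normal} if there is a constant $M$ such that $0\leq x\leq y$ implies $\|x\|\leq M\|y\|$. A finite dimensional proper cone is normal, and has non-empty interior in its linear span.

Until Section~\ref{sec-jsr}, $C$ denotes a normal cone with non-empty interior in $X\neq\{0\}$. For $u\in\Cint$, the \emph{order unit norm}
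\[
\|x\|_u:=\inf\set{a>0}{-au\leq x\leq au}
\]
is equivalent to $\|\cdot\|$ (see~\cite[Section~2]{AGN}). It is order-preserving on $C$, and its unit ball is $[-u,u]$. We fix $u\in\Cint$ such that
\begin{equation}\label{e-unit}
B\subset[-u,u]\enspace ,
\end{equation}
which can be arranged by multiplying $u$ by a large constant. Thus $\|x\|_u\leq\|x\|$ for all $x$, and in particular $\|u\|\geq1$. The choice $\|\cdot\|=\|\cdot\|_u$ is allowed.

We say that a set $D$ is \emph{admissible} if it is convex, if it is contained in $[0,u]$, if it contains a positive multiple of $u$, and if it is \emph{hereditary}, meaning that $0\leq x\leq y$ and $y\in D$ imply $x\in D$. An admissible set contains $0$. Hence, for $a,b\geq0$, we have $aD+bD=(a+b)D$, and $aD\subset bD$ when $a\leq b$. The sets $aD$ are hereditary too. These facts will be used without comment.

Let $W$ be a finite dimensional subspace of $X$ and let $s>0$. We say that $D$ \emph{dominates $W$ at scale $s$} if
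\begin{equation}\label{e-dom}
\text{for all } w\in W \text{ there exists } p\in\frac{\|w\|}{s}\,D \text{ such that } -p\leq w\leq p\enspace .
\end{equation}
If an admissible set $D$ dominates the whole space $X$ at scale $s$, then $sB\cap C\subset D$, because $D$ is hereditary.

\section{Spectral radius notions and secant sets}\label{sec-spec}
A map $f:C\to C$ is \emph{homogeneous} if $f(tx)=tf(x)$ for $t\geq0$, and \emph{order-preserving} if $x\leq y$ implies $f(x)\leq f(y)$. We denote by $\cH$ the set of self-maps of $C$ which are homogeneous, order-preserving, and uniformly continuous on bounded sets. In finite dimension, the last condition is just continuity. For a homogeneous map $h:C\to X$, we set $\|h\|_C:=\sup\set{\|h(x)\|}{x\in B\cap C}$.

We shall use the following result.

\begin{theorem}[{\cite[Theorem~2.2]{MPN} and~\cite[Theorem~1.1]{AGN}}]\label{th-cw}
For all $f\in\cH$, we have $r(f)=\lim_{k\to\infty}\|f^k\|_C^{1/k}$, and formula~\eqref{e-cw} holds.
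\end{theorem}

By~\eqref{e-unit} and the normality of $C$, it follows that $r(f)=\lim_k\|f^k(u)\|^{1/k}$. Moreover, $r(f^m)=r(f)^m$ for $m\geq1$.

For $f,g\in\cH$ and $t>0$, we define
\begin{align*}
d(f,g)&:=\sup\set{\|f(x)-g(x)\|}{x\in[0,u]}\enspace ,\\
\Delta_f(t)&:=\set{f(x)-f(y)}{x,y\in[0,u],\;\|x-y\|\leq t}\enspace ,\\
\omega_f(t)&:=\sup\set{\|e\|}{e\in\Delta_f(t)}\enspace .
\end{align*}
The distance $d(f,g)$ is equivalent to $\|f-g\|_C$, and is equal to it when $\|\cdot\|=\|\cdot\|_u$. The modulus of continuity $\omega_f(t)$ tends to $0$ with $t$. We have
\begin{equation}\label{e-pert}
\Delta_g(t)\subset\Delta_f(t)+2d(f,g)B\enspace ,\qquad
\omega_g(t)\leq\omega_f(t)+2d(f,g)\enspace ,
\end{equation}
and, by~\eqref{e-unit},
\begin{equation}\label{e-order}
g(x)\leq f(x)+d(f,g)\,u\qquad\forall x\in[0,u]\enspace .
\end{equation}

The remaining notions are needed only in infinite dimension. The Kuratowski measure of noncompactness $\alpha(A)$ of a bounded set $A$ is the infimum of the numbers $\kappa$ such that $A$ is covered by finitely many sets of diameter at most $\kappa$. If $f\in\cH$ is Lipschitz, its \emph{secant set}
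\[
\cS(f):=\set{t^{-1}(f(x)-f(y))}{t>0,\;x,y\in C,\;\|x-y\|\leq t}
\]
is bounded, and we define its \emph{secant essential spectral radius} by
\[
\rsec(f):=\inf_{m\geq1}\alpha(\cS(f^m))^{1/m}\enspace .
\]

\begin{remark}
If $A\subset C$ has diameter at most $t$ and $a\in A$, then $f(A)\subset f(a)+t\,\cS(f)$. Hence $\alpha(f(A))\leq\alpha(\cS(f))\,\alpha(A)$ for all bounded sets $A\subset C$. So $\rsec(f)$ is at least the cone essential spectral radius of~\cite{AGN,MPN} associated with $\alpha$. If $f$ is linear, then $\cS(f^m)=f^m(B)$, and $\rsec(f)$ is the usual essential spectral radius, by the formula of~\cite{Nus70}.
\end{remark}

\section{Existence of well conditioned invariant convex sets}\label{sec-sets}
All our results on cones will be deduced from the next proposition. The point is that the size $s_J$ of the invariant set is controlled by the modulus of continuity of the map, and does not depend on the super-eigenvector from which the construction starts.

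\begin{proposition}\label{prop-sets}
Let $g\in\cH$, $\eps>0$ and $\mu\geq r(g)+\eps$. Let $J\geq0$ be an integer, and let $s_0=1/2,s_1,\dots,s_J$ be positive numbers such that
\begin{equation}\label{e-scales}
18s_j\leq s_{j-1}\quad\text{and}\quad\omega_g(9s_j)\leq\eps s_{j-1}/2\qquad(1\leq j\leq J)\enspace .
\end{equation}
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\dim X\leq J+1$;
\item[(ii)] for every choice of vectors $v_j\in(9s_j)^{-1}\Delta_g(9s_j)$, $1\leq j\leq J$, there exist $i<j$ such that $\|v_i-v_j\|\leq\mu$.
\end{enumerate}
Then there is an admissible set $D$ such that
\begin{equation}\label{e-goodD}
s_JB\cap C\subset D\qquad\text{and}\qquad g(D)\subset(\mu+2J\eps)D\enspace .
\end{equation}
Consequently, for all $h\in\cH$ and $k\geq1$,
\begin{equation}\label{e-key}
r(h)\leq\lambda\quad\text{and}\quad h^k(u)\leq\frac{\|u\|}{s_J}\,\lambda^k u\enspace ,
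\qquad\text{where }\lambda:=\mu+2J\eps+\frac{\|u\|}{s_J}\,d(g,h)\enspace .
\end{equation}
\end{proposition}

The proof iterates the following lemma.

\begin{lemma}[Thickening]\label{lem-thick}
Let $g\in\cH$ and $0<\eps\leq\mu$. Let $D\subset[0,au]$ be an admissible set which satisfies $g(D)\subset\mu D$ and dominates a finite dimensional subspace $W$ at scale $s$. Let $\tau>0$ be such that
\[
\tau\leq s\enspace ,\qquad a+\tau\leq1\enspace ,\qquad\omega_g(\tau)\leq\eps s/2\enspace .
\]
Then there is an admissible set $D'$, with $D\subset D'\subset[0,(a+\tau)u]$ and $g(D')\subset(\mu+2\eps)D'$, for which one of the following assertions holds:
\begin{enumerate}
\item[(a)] $\tau B\cap C\subset D'$;
\item[(b)] there exists $e\in\Delta_g(\tau)$ such that $\dist(e,W)>\mu\tau$ and $D'$ dominates $W+\R e$ at scale $\tau/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\geq1$, define
\[
Z_T:=(D+\tau B)\cap TD\enspace ,\qquad
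D_T:=\set{x\in C}{\exists z\in Z_T,\;x\leq z}\enspace .
\]
The set $Z_T$ is convex and contains $D$. By~\eqref{e-unit}, it is contained in $[0,(a+\tau)u]$. Hence $D_T$ is admissible and $D\subset D_T\subset[0,(a+\tau)u]$. Let us say that $T$ is \emph{good} if
\begin{equation}\label{e-good}
\dist(g(z)-g(y),W)\leq\mu\tau\quad\text{whenever } y\in D,\;z\in TD,\;\|z-y\|\leq\tau\enspace .
\end{equation}
Any $z$ as in~\eqref{e-good} lies in $Z_T\subset[0,u]$, so that $g(z)-g(y)\in\Delta_g(\tau)$.

We first show that
\begin{equation}\label{e-inv}
T\text{ good}\implies g(D_T)\subset(\mu+2\eps)D_T\enspace .
\end{equation}
Let $z\in Z_T$. Choose $y\in D$ with $\|z-y\|\leq\tau$, put $e:=g(z)-g(y)$, and let $w$ be a point of $W$ nearest to $e$. Then $\|e-w\|\leq\mu\tau$. Also $\|e-w\|\leq\|e\|$, so that $\|w\|\leq2\omega_g(\tau)\leq\eps s$. By~\eqref{e-dom}, there exists $p\in\eps D$ such that $-p\leq w\leq p$. Consider
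\[
z':=g(z)+(p-w)\geq g(z)\enspace .
\]
Since $0\leq p-w\leq2p$, we have $p-w\in2\eps D$. Since $g$ is homogeneous, $g(z)\in\mu TD$. Therefore $z'\in(\mu+2\eps)TD$. On the other hand,
\[
z'=g(y)+p+(e-w)\in(\mu+\eps)D+\mu\tau B\subset(\mu+2\eps)(D+\tau B)\enspace .
\]
Thus $z'\in(\mu+2\eps)Z_T$. As $g$ is order-preserving, $0\leq x\leq z$ implies $0\leq g(x)\leq z'$, and~\eqref{e-inv} follows.

Suppose that the numbers $1,2,4,\dots$ are all good. Choose one of them, $T$, so large that $u\in TD$. Then $\tau B\cap C\subset[0,u]\subset TD$, and $\tau B\subset D+\tau B$. So~(a) holds with $D':=D_T$.

Otherwise, let $T$ be the first of these numbers which is not good. Set $D':=D$ if $T=1$, and $D':=D_{T/2}$ if $T\geq2$. In both cases, $g(D')\subset(\mu+2\eps)D'$. There exist $y\in D$ and $z\in TD$, with $\|z-y\|\leq\tau$, such that $e:=g(z)-g(y)\in\Delta_g(\tau)$ satisfies
\[
\dist(e,W)>\mu\tau\enspace .
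\]
We have $z\in2D'$. This is clear if $T=1$. If $T\geq2$, then $z/2\in(T/2)D$ and $z/2\in y/2+\tau B$, so that $z/2\in Z_{T/2}$. Using $\eps\leq\mu$, we deduce that
\[
q:=g(z)+g(y)\in\big(2(\mu+2\eps)+\mu\big)D'\subset7\mu D'\enspace ,\qquad -q\leq e\leq q\enspace .
\]

It remains to check that $D'$ dominates $W+\R e$. Let $v=w+te$, with $w\in W$ and $t\in\R$. Since $\|v\|\geq|t|\dist(e,W)$ and $\|e\|\leq\eps s/2\leq\mu s/2$, we get
\[
|t|\leq\frac{\|v\|}{\mu\tau}\enspace ,\qquad
\|w\|\leq\|v\|+|t|\,\|e\|\leq\Big(1+\frac{s}{2\tau}\Big)\|v\|\enspace .
\]
Together with $\tau\leq s$, this gives
\begin{equation}\label{e-nine}
\frac{\|w\|}{s}+7\mu|t|\leq\Big(\frac1s+\frac1{2\tau}+\frac7\tau\Big)\|v\|\leq\frac{9\|v\|}{\tau}\enspace .
\end{equation}
Let $p$ be associated with $w$ by~\eqref{e-dom}, and put $p':=p+|t|q$. Then $-p'\leq v\leq p'$, and $p'\in(9\|v\|/\tau)D'$ by~\eqref{e-nine}. This proves~(b).
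\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sets}]
Since $\mu>r(g)$, formula~\eqref{e-cw} provides $x_0\in\Cint$ such that $g(x_0)\leq\mu x_0$. We normalize it by $\|x_0\|_u=1/2$. The set $D_0:=[0,x_0]\subset[0,u/2]$ is admissible, and $g(D_0)\subset\mu D_0$. As $\|x_0\|\geq1/2$, it dominates $W_0:=\R x_0$ at scale $s_0=1/2$.

For $j=1,\dots,J$, we apply Lemma~\ref{lem-thick} to $D_{j-1}$ and $W_{j-1}$, with $s=s_{j-1}$ and $\tau=9s_j$, and with $\mu+2(j-1)\eps$ in place of $\mu$. The assumptions of the lemma follow from~\eqref{e-scales}, which implies in particular that
\[
\tfrac12+9(s_1+\dots+s_J)\leq\tfrac12+\tfrac9{34}<1\enspace .
\]
We obtain an admissible set $D_j$ with $g(D_j)\subset(\mu+2j\eps)D_j$. If~(a) occurs, then $D_j$ satisfies~\eqref{e-goodD} and we stop. If~(b) occurs, we get $e_j\in\Delta_g(9s_j)$ such that $\dist(e_j,W_{j-1})>9\mu s_j$, and $D_j$ dominates $W_j:=W_{j-1}+\R e_j$ at scale $s_j$. We then continue.

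Suppose that~(b) occurs at all $J$ steps, and put $v_j:=e_j/(9s_j)$. For $i<j$, we have $v_i\in W_{j-1}$, and so $\|v_i-v_j\|>\mu$. Thus~(ii) fails, and~(i) must hold. Since $\dim W_J=J+1$, we get $W_J=X$. Hence $s_JB\cap C\subset D_J$, and~\eqref{e-goodD} holds in this case also.

Finally, \eqref{e-goodD} implies that $u\in(\|u\|/s_J)D$. For $x\in D$, inequality~\eqref{e-order} gives
\[
0\leq h(x)\leq g(x)+d(g,h)u\in\lambda D\enspace .
\]
So $h(D)\subset\lambda D$, whence $h^k(u)\in(\|u\|/s_J)\lambda^kD$ for all $k$. As $D\subset[0,u]$ and $C$ is normal, we obtain~\eqref{e-key}.
\end{proof}

\section{Continuity of the spectral radius in finite dimension}\label{sec-finite}
In this section, $\dim X=n$ and $\|\cdot\|=\|\cdot\|_u$. Thus $\|u\|=1$, $d(f,g)=\|f-g\|_C$, and $\|f\|_C=\|f(u)\|\leq\omega_f(1)$. For $0<\beta\leq1$, we set
\[
\gamma:=\big(1+\beta^{-1}+\dots+\beta^{-(n-1)}\big)^{-1}\enspace ,
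\]
so that $\gamma=1/n$ when $\beta=1$.

\begin{theorem}\label{th-finite}
Let $f\in\cH$.
\begin{enumerate}
\item[(i)] For all $\eps>0$, there exists $\delta>0$, depending only on $n$, $\eps$ and $\omega_f$, such that $|r(f)-r(g)|\leq2n\eps$ for all $g\in\cH$ with $d(f,g)\leq\delta$.
\item[(ii)] Assume that $\omega_f(t)\leq Lt^\beta$ for $0<t\leq1$, where $L>0$. Then, for all $g\in\cH$ with $d(f,g)\leq L$,
\begin{equation}\label{e-onesided}
r(g)\leq r(f)+72\,n\,L^{1-\gamma}\,d(f,g)^\gamma\enspace .
\end{equation}
\item[(iii)] If $f,g\in\cH$ both satisfy the assumption of~{\rm(ii)}, then
\[
|r(f)-r(g)|\leq72\,n\,L^{1-\gamma}\,d(f,g)^\gamma\enspace .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop-sets} with $J=n-1$, so that its condition~(i) holds.

To prove~(i), let $s_0=1/2$, and choose successively $s_1,\dots,s_{n-1}>0$ such that $18s_j\leq s_{j-1}$ and $\omega_f(9s_j)\leq\eps s_{j-1}/4$. Put $\delta:=\eps s_{n-1}$. If $d(f,g)\leq\delta$ and $1\leq j\leq n-1$, then~\eqref{e-pert} gives
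\[
\omega_g(9s_j)\leq\eps s_{j-1}/4+2\eps s_{j-1}/18\leq\eps s_{j-1}/2\enspace .
\]
So~\eqref{e-scales} holds for both $f$ and $g$. Applying the proposition to $g$, with $\mu=r(g)+\eps$ and $h=f$, we get
\[
r(f)\leq r(g)+\eps+2(n-1)\eps+\delta/s_{n-1}=r(g)+2n\eps\enspace .
\]
The same inequality holds with $f$ and $g$ exchanged, which proves~(i).

To prove~(ii), let $0<\eps\leq L$, put $\eta:=\eps/(18L)$, and define
\[
s_0:=1/2\enspace ,\qquad s_j:=(\eta s_{j-1})^{1/\beta}\enspace .
\]
Then $s_j\leq\eta s_{j-1}\leq s_{j-1}/18$, and $\omega_f(9s_j)\leq9L\eta s_{j-1}=\eps s_{j-1}/2$. So $f$ satisfies~\eqref{e-scales}, and~\eqref{e-key} yields
\begin{equation}\label{e-two}
r(g)\leq r(f)+(2n-1)\eps+\frac{d(f,g)}{s_{n-1}}\enspace ,\qquad
\|f^k\|_C\leq\frac{(r(f)+(2n-1)\eps)^k}{s_{n-1}}\enspace .
\end{equation}
Moreover,
\[
\eta s_{n-1}=2^{-\beta^{-(n-1)}}\eta^{1/\gamma}\geq(\eta/2)^{1/\gamma}\enspace .
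\]
We may assume that $\delta:=d(f,g)>0$. Take $\eps:=36L^{1-\gamma}\delta^\gamma$, so that~\eqref{e-onesided} reads $r(g)\leq r(f)+2n\eps$. If $\eps\leq L$, then $(\eta/2)^{1/\gamma}=\delta/L$. Hence $\delta/s_{n-1}\leq L\eta\leq\eps$, and we conclude by~\eqref{e-two}. If $\eps>L$, then $r(g)\leq\|g\|_C\leq L+\delta\leq2L\leq2n\eps$.

Under the assumption of~(iii), both maps send $[0,u]$ into $[0,Lu]$, so that $d(f,g)\leq L$. It suffices to apply~(ii) twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
The case $C=\{0\}$ is trivial. For the first assertion, we may replace $X$ by the span of $C$, and the norm by an order unit norm. This changes neither the spectral radii nor the convergence of $(f_k)$, and Theorem~\ref{th-finite}(i) applies. The second assertion is Theorem~\ref{th-finite}(iii) with $\beta=1$.
\end{proof}

\begin{remark}\label{rk-sharp}
The exponent $\gamma$ is optimal for all $n$ and $\beta$. Let $C=\R_+^n$, with the sup-norm, and for $0\leq\delta\leq1$ define
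\[
f_\delta(x)_j:=\|x\|^{1-\beta}x_{j+1}^\beta\quad(1\leq j<n)\enspace ,\qquad f_\delta(x)_n:=\delta\|x\|\enspace .
\]
For $0\leq b\leq a\leq a'\leq1$ and $b'\geq0$, we have
\[
|(a')^{1-\beta}(b')^\beta-a^{1-\beta}b^\beta|\leq|b'-b|^\beta+a^\beta\big((a')^{1-\beta}-a^{1-\beta}\big)\leq|b'-b|^\beta+a'-a\enspace .
\]
So $\omega_{f_\delta}(t)\leq2t^\beta$ for $t\leq1$. We have $d(f_0,f_\delta)=\delta$ and $f_0^n=0$, whence $r(f_0)=0$. The vector given by $x_1=1$ and $x_{j+1}=(\delta^\gamma x_j)^{1/\beta}$ satisfies $f_\delta(x)=\delta^\gamma x$. Therefore $r(f_\delta)\geq\delta^\gamma$.
\end{remark}

We next show that approximate eigenvectors can be substituted for the exact ones in~\eqref{e-eig}, and that the infimum in~\eqref{e-cw} is approached at a controlled distance from the boundary.

\begin{corollary}[Robust Collatz-Wielandt formulas]\label{cor-cw}
Let $f$ satisfy the assumption of Theorem~\ref{th-finite}{\rm(ii)}, let $0<\delta\leq L$, and put $\theta:=72nL^{1-\gamma}\delta^\gamma$.
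\begin{enumerate}
\item[(i)] If $x\in C$, $\|x\|=1$ and $f(x)+\delta u\geq\lambda x$, then $r(f)\geq\lambda-\theta$.
\item[(ii)] There exist $\lambda>0$ and $x\in[\frac{\delta}{2L}u,u]$ such that $\|x\|=1$ and $f(x)+\delta u=\lambda x$. For any such pair, $\lambda-\theta\leq r(f)\leq\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $h(x):=f(x)+\delta\|x\|u$ belongs to $\cH$, and $d(f,h)=\delta$. In~(i), we may assume that $\lambda>0$. Then $h^k(x)\geq\lambda^kx$ for all $k$, and so $\lambda\leq r(h)\leq r(f)+\theta$ by~\eqref{e-onesided}.

The map $h$ does not vanish on $C\setminus\{0\}$. Brouwer's theorem, applied on a compact base of $C$, gives a unit vector $x\in C$ and $\lambda>0$ such that $h(x)=\lambda x$. Since $\lambda\leq\|h\|_C\leq2L$, we have $x\geq\delta u/(2L)$. The bounds on $r(f)$ follow from~(i) and~\eqref{e-cw}.
\end{proof}

For a Lipschitz map, an accuracy $\theta$ is thus certified, on both sides, by a vector whose Hilbert projective distance to $u$ is $O(n\log(nL/\theta))$, whatever the cone.

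\begin{corollary}\label{cor-growth}
If $f\in\cH$ has Lipschitz constant $L>0$, then
\begin{equation}\label{e-jordan}
\|f^k\|_C\leq4\,(100\,kL)^{n-1}\,r(f)^{k-n+1}\qquad\forall k\geq n\enspace .
\end{equation}
In particular, $r(f)=0$ if and only if $f^n=0$.
\end{corollary}

\begin{proof}
Write $r=r(f)\leq L$. When $\beta=1$, we have $s_{n-1}=\frac12(\eps/18L)^{n-1}$, and so~\eqref{e-two} gives
\[
\|f^k\|_C\leq2\,(18L/\eps)^{n-1}\,(r+(2n-1)\eps)^k\qquad(0<\eps\leq L)\enspace .
\]
If $r=0$, let $\eps$ tend to $0$. If $r>0$, take $\eps=r/(2k)$. The right-hand side is then at most $2\sqrt{\mathrm{e}}\,(36\,\mathrm{e}\,kL/r)^{n-1}r^k$, which implies~\eqref{e-jordan}.
\end{proof}

Since $r(f)^k\leq\|f^k(u)\|=\|f^k\|_C$, inequality~\eqref{e-jordan} is an a priori error bound for the power method, valid without any irreducibility assumption.

\section{The spectral radius of Lipschitz maps in a Banach space}\label{sec-banach}
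We now allow $X$ to be infinite dimensional, with an arbitrary norm. The dimension no longer bounds the number of thickening steps. However, each new direction is an increment of the map which is far from the previous ones, so that a compactness condition on the increments can be used instead.

\begin{theorem}\label{th-banach}
Let $C$ be a normal cone with non-empty interior in a Banach space. Let $f\in\cH$ be Lipschitz, and assume that $\rsec(f)<r(f)$. Then there exist positive constants $K$, $\gamma$ and $\delta_0$ such that
\[
|r(f)-r(g)|\leq K\,\|f-g\|_C^{\gamma}
\]
for all $g\in\cH$ with $\|f-g\|_C\leq\delta_0$.
\end{theorem}

\begin{proof}
Let $L$ be a Lipschitz constant of $f$. Assume first that $\alpha(\cS(f))<r(f)$. Then $\cS(f)$ is covered by $N$ sets of diameter at most $\kappa$, for some integer $N$ and some $\kappa<r(f)$. Put $J:=N+1$. Let $0<\eps\leq L$ be such that $(2J+2)\eps<r(f)-\kappa$, and define
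\[
s_j:=\tfrac12\Big(\frac{\eps}{36L}\Big)^j\enspace ,\qquad\delta:=\frac{\eps s_J}{\|u\|}\leq\eps s_J\enspace .
\]

Consider $g\in\cH$ with $d(f,g)\leq\delta$, and put $\mu:=\max(r(g),\kappa)+\eps$. For $1\leq j\leq J$, we deduce from~\eqref{e-pert} that
\[
\omega_g(9s_j)\leq9Ls_j+2\delta\leq\eps s_{j-1}/4+\eps s_{j-1}/18\leq\eps s_{j-1}/2
\]
and that
\[
(9s_j)^{-1}\Delta_g(9s_j)\subset\cS(f)+(\eps/2)B\enspace .
\]
The latter set is covered by $N$ sets of diameter at most $\kappa+\eps\leq\mu$. Among $N+1$ of its points, two are therefore at distance at most $\mu$. So~\eqref{e-scales} and condition~(ii) of Proposition~\ref{prop-sets} hold. By~\eqref{e-key},
\begin{equation}\label{e-ban}
r(h)\leq\max(r(g),\kappa)+(2J+2)\eps\qquad\text{for all }h\in\cH\text{ with }d(g,h)\leq\delta\enspace .
\end{equation}
Taking $h=f$, and using $(2J+2)\eps<r(f)-\kappa$, we get $r(f)\leq r(g)+(2J+2)\eps$. We may also apply~\eqref{e-ban} with $f$ in the role of $g$ and $g$ in the role of $h$, which gives $r(g)\leq r(f)+(2J+2)\eps$. Since $\delta$ is a constant multiple of $\eps^{N+2}$, and $d(f,g)$ is equivalent to $\|f-g\|_C$, the theorem follows in this case, with $\gamma=1/(N+2)$.

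In general, choose $m$ such that $\alpha(\cS(f^m))<r(f)^m=r(f^m)$. For $x\in C$, we have
\[
\|g^{j+1}(x)-f^{j+1}(x)\|\leq\|f-g\|_C\,\|g^j(x)\|+L\,\|g^j(x)-f^j(x)\|\enspace .
\]
If $\|f-g\|_C\leq1$, then $\|g\|_C\leq L+1$, and an induction gives
\[
\|f^m-g^m\|_C\leq m(L+1)^{m-1}\|f-g\|_C\enspace .
\]
The first part of the proof, applied to $f^m$, bounds $|r(f)^m-r(g)^m|$ by a constant multiple of $\|f-g\|_C^\gamma$, for $g$ near $f$. We conclude by the inequality $r(f)^{m-1}|r(f)-r(g)|\leq|r(f)^m-r(g)^m|$.
\end{proof}

The assumption holds, for instance, when $r(f)>0$ and $f=A\circ h$, with $A$ a compact positive linear map and $h\in\cH$ Lipschitz, since $\cS(f)$ is then relatively compact. The conclusion does not depend on the choice of an equivalent norm, whereas $\rsec(f)$ may. This gives a second criterion, of the Doeblin-Fortet type familiar from the perturbation theory of transfer operators~\cite{KL}.

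\begin{corollary}\label{cor-df}
Let $f\in\cH$. Suppose that there exist a continuous seminorm $p$ on $X$, for which $B$ is totally bounded, and a number $0<\kappa<r(f)/2$, such that
\[
\|f(x)-f(y)\|\leq\kappa\|x-y\|+p(x-y)\qquad\forall x,y\in C\enspace .
\]
Then the conclusion of Theorem~\ref{th-banach} holds.
\end{corollary}

\begin{proof}
Use the equivalent norm $\|x\|':=\|x\|+p(x)/\kappa$. As $\|f(x)-f(y)\|\leq\kappa\|x-y\|'$, the secant set of $f$ for this norm is contained in $\kappa B$. For all $\eta>0$, the set $\kappa B$ is a finite union of subsets of $p$-diameter at most $\kappa\eta$. These subsets have diameter at most $2\kappa+\eta$ for $\|\cdot\|'$. Hence $\rsec(f)\leq2\kappa<r(f)$ in the new norm.
\end{proof}

\begin{remark}
Corollary~\ref{cor-df} covers the operators of multiplicative zero-sum games on an arbitrary state space $S$,
\[
f(x)(s)=\inf_a\sup_b\,\langle\pi_s^{ab},x\rangle\enspace ,\qquad x\in\ell^\infty(S)\enspace ,\;x\geq0\enspace ,
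\]
provided that $r(f)>0$ and that the positive functionals $\pi_s^{ab}$ lie in a norm compact set. It suffices to take $p(x):=\sup_{s,a,b}|\langle\pi_s^{ab},x\rangle|$.
\end{remark}

\begin{remark}
Compactness of $f$ itself is not enough. The first counterexample is due to Lemmens and Nussbaum~\cite{LN13}; the following one shows in addition that the threshold in Theorem~\ref{th-banach} is the right one. Let $C$ be the positive cone of $\ell^\infty$, let $0<\lambda<1$, and define
\[
f(x)_i:=\min(x_{i+1},\lambda^{i-1}\|x\|)\qquad(i\geq1)\enspace .
\]
This map belongs to $\cH$, is compact, and has Lipschitz constant $1$. Thus $\alpha(\cS(f^m))\leq2$ for all $m$, and $\rsec(f)\leq1$. The vector $(\lambda^{i-1})_{i\geq1}$ is an eigenvector for the eigenvalue $\lambda$, so that $r(f)\geq\lambda$. Let $f_k$ be obtained from $f$ by replacing the coordinates of index $i>k$ by $0$. Then $\|f-f_k\|_C\leq\lambda^k$ and $f_k^{k+1}=0$, whence $r(f_k)=0$. So $r$ is discontinuous at $f$, although the cone essential spectral radius of $f$ is zero and $\rsec(f)\leq r(f)/\lambda$, with $\lambda$ as close to $1$ as we please.
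\end{remark}

\section{Joint spectral radius of a family of matrices}\label{sec-jsr}
The thickening procedure applies to a family of maps as soon as they have a common invariant convex set. For linear maps, such a set always exists, and no order is needed. Let $\K=\R$ or $\mathbb{C}$. Equip $\K^n$ with any norm, with closed unit ball $B$, and equip matrices with the associated operator norm. The \emph{joint spectral radius} of a non-empty compact set $\cA$ of $n\times n$ matrices is
\[
\hat r(\cA):=\lim_{k\to\infty}\;\max_{A_1,\dots,A_k\in\cA}\|A_k\cdots A_1\|^{1/k}\enspace .
\]

\begin{theorem}\label{th-jsr}
Let $\cA$ and $\cA'$ be non-empty compact sets of $n\times n$ matrices of norm at most $L$, where $L>0$, and let $\delta$ be their Hausdorff distance. Then
\[
|\hat r(\cA)-\hat r(\cA')|\leq72\,n\,L^{1-1/n}\,\delta^{1/n}\enspace .
\]
Moreover, for all $k\geq n$ and $A_1,\dots,A_k\in\cA$,
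\[
\|A_k\cdots A_1\|\leq4\,(100\,kL)^{n-1}\,\hat r(\cA)^{k-n+1}\enspace .
\]
\end{theorem}

\begin{proof}
By a \emph{body} we mean a bounded, convex and balanced neighborhood of $0$. Let $0<\eps\leq L$. We first prove the analogue of Lemma~\ref{lem-thick}. Suppose that $\mu\geq\eps$, that $D$ is a body with $AD\subset\mu D$ for all $A\in\cA$, and that $sB\cap W\subset D$ for a subspace $W$. Put $\tau:=\eps s/(2L)$. We claim that there is a body $D'$, with $D\subset D'\subset D+\tau B$ and $AD'\subset(\mu+2\eps)D'$ for all $A\in\cA$, which contains $(\tau/9)B\cap W'$, where either $W'=\K^n$ or $W'$ is a subspace strictly containing $W$.

For $T\geq1$, consider the body $Z_T:=(D+\tau B)\cap TD$. Call $T$ good if $\dist(A(z-y),W)\leq\mu\tau$ whenever $A\in\cA$, $y\in D$, $z\in TD$ and $\|z-y\|\leq\tau$. Suppose that $T$ is good, take $A,y,z$ of this kind, and let $w$ be a point of $W$ nearest to $e:=A(z-y)$. Then $\|w\|\leq2L\tau=\eps s$, so that $w\in\eps D$. Hence
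\[
Az=Ay+w+(e-w)\in(\mu+\eps)(D+\tau B)\enspace ,\qquad Az\in\mu TD\enspace .
\]
This shows that $AZ_T\subset(\mu+2\eps)Z_T$.

If $1,2,4,\dots$ are all good, then $\tau B\subset Z_T$ for a large good $T$, and we take $D':=Z_T$ and $W':=\K^n$. Otherwise, let $T$ be the first of these numbers which is not good. Set $D':=D$ if $T=1$, and $D':=Z_{T/2}$ if $T\geq2$. Choose $A,y,z$ as above such that $e:=A(z-y)$ satisfies $\dist(e,W)>\mu\tau$. As in Lemma~\ref{lem-thick}, $z\in2D'$. Since $D'$ is balanced, $e=Az-Ay\in7\mu D'$. For $v=w+te$, with $w\in W$ and $t\in\K$, we get $v\in(\|w\|/s+7\mu|t|)D'$. We have $\|e\|\leq\eps s/2$ and $\tau\leq s$, so~\eqref{e-nine} is still valid. The claim follows, with $W':=W+\K e$.

Now let $\mu:=\hat r(\cA)+\eps$. Following~\cite{RotaStrang}, we consider the norm
\[
\nu(x):=\sup\set{\mu^{-k}\|A_k\cdots A_1x\|}{k\geq0,\;A_1,\dots,A_k\in\cA}\enspace ,
\]
which satisfies $\nu(Ax)\leq\mu\nu(x)$ for $A\in\cA$. Let $D_0$ be the closed ball of $\nu$, centered at $0$, on which the maximum of $\|\cdot\|$ is $1/2$. Let $W_0$ be the line spanned by a point where this maximum is attained. Then $\frac12B\cap W_0\subset D_0$. We apply the claim at most $n-1$ times, until the subspace is $\K^n$. The successive values of $\tau$ sum to at most $9/34$. With $s:=\frac12(\eps/18L)^{n-1}$, we obtain a body $D$ such that
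\[
sB\subset D\subset B\enspace ,\qquad AD\subset\big(\hat r(\cA)+(2n-1)\eps\big)D\quad\forall A\in\cA\enspace .
\]
Every $A'\in\cA'$ is within $\delta$ of some $A\in\cA$, and then $A'D\subset AD+(\delta/s)D$. Therefore
\[
\hat r(\cA')\leq\hat r(\cA)+(2n-1)\eps+\frac{\delta}{s}\enspace ,\qquad
\|A_k\cdots A_1\|\leq\frac{(\hat r(\cA)+(2n-1)\eps)^k}{s}\enspace .
\]
These are the inequalities~\eqref{e-two} for $\beta=1$. The second assertion follows as in Corollary~\ref{cor-growth}. For the first one, assume that $\delta>0$ and put $\eps:=36L^{1-1/n}\delta^{1/n}$. If $\eps\leq L$, then $\delta/s\leq\eps$, as in the proof of Theorem~\ref{th-finite}(ii), and so $\hat r(\cA')\leq\hat r(\cA)+2n\eps$. If $\eps>L$, the same inequality holds because $\hat r(\cA')\leq L$. We conclude by symmetry.
\end{proof}

\begin{remark}
The exponent $1/n$ is already optimal for single matrices, since the maps of Remark~\ref{rk-sharp}, with $\beta=1$, keep the stated properties when $\delta\|x\|$ is replaced by $\delta x_1$. For $k=n$, the second assertion of Theorem~\ref{th-jsr} is an inequality of Bochi~\cite{Boc}, up to the value of the constant. A family of non-linear order-preserving maps need not have a common invariant convex set at rates close to its joint spectral radius, and we make no claim about such families.
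\end{remark}

\end{document}
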